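\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[The maximum principle and the BMV conjecture]
{The maximum principle\\and the BMV conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for positive semidefinite matrices $A$ and $B$,
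no coefficient of
$$\tr((A+tB)^m)\in\R[t]$$
is negative. Klep and Schweighofer obtained this for $m\le13$ from
computer-generated sums of hermitian squares. For general $m$ it is the
algebraic form of the Bessis-Moussa-Villani conjecture, first proved by Stahl.
Our argument covers every $m$. It applies the maximum principle to one explicit
function on the upper half-plane, and it involves no Riemann surface, no
representing measure and no machine computation.
\end{abstract}
\maketitle

\section{Introduction}

In 1975, their work on variational bounds in quantum statistical mechanics led
Bessis, Moussa and Villani (BMV) \cite{bmv} to a conjecture about the partition
function
$$t\mapsto\tr\left(e^{A-tB}\right),$$
where $A$ is a hermitian and $B$ a positive semidefinite matrix. They predicted
that it is always the Laplace transform of a positive measure on $\R_{\ge0}$.
Almost thirty years later, Lieb and Seiringer \cite{ls} found an equivalent
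statement about polynomials:

\begin{conjecture}[BMV, algebraic form]\label{bmv}
Let $A,B\in\CC^{n\times n}$ be positive semidefinite, let $m\in\N_0$, and write
$$p(t):=\tr((A+tB)^m)=c_0+c_1t+\dots+c_mt^m.$$
Then $c_0,\dots,c_m\ge0$.
\end{conjecture}

This form was first studied degree by degree. It is elementary for $m\le5$.
Hillar and Johnson \cite{hj} treated $m=6$ for $n=3$, H\"agele \cite{hag} settled
$m=7$, and Hillar \cite{hil} showed that each degree implies all lower ones.
Klep and Schweighofer \cite[Theorem 1.2]{ks} reached $m\le13$. They combined a
finer version of Hillar's descent with two identities for $m=14$ involving sums
of hermitian squares, which they found by semidefinite programming.

The conjecture was eventually proved by Stahl \cite{sta}, who worked on the
Riemann surface of the eigenvalues of $A-tB$. His argument was shortened by
Eremenko \cite{ere}, see also \cite{cli}. Hein\"avaara \cite{hei} gave a second
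proof, based on a positive measure on $\R^2$ attached to the pair $(A,B)$. Very
recently, Dinh, Le and Vuong \cite{dlv} and P\u aunescu, R\u adulescu and Thom
\cite{prt} obtained further proofs by building planar measures from Herglotz
functions. All of these proofs construct a measure, show that it is positive,
and identify its transform or its moments.

Our contribution is a proof that reads off the sign of each coefficient directly.

\begin{theorem}\label{main}
Conjecture {\rm\ref{bmv}} is true for all $m$ and $n$, and in particular for
$m\le13$.
\end{theorem}

The idea is as follows. Let $A$ and $B$ be positive definite and $0<k<m$. For
$z$ in the upper half-plane, let $u(z)$ be the sum of $\im(\mu^m)$ over those
eigenvalues $\mu$ of $z^{-k/m}(A+zB)$ that lie in the upper half-plane. The
function $u$ is subharmonic, and the maximum principle gives
$$u(z)\le\im\left(c_{k+1}z+\dots+c_mz^{m-k}\right).$$
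For small $z$ the sum defining $u(z)$ is empty. Hence $c_{k+1}\ge0$.

Selecting eigenvalues by the sign of an imaginary part is an idea of Stahl, and
sums over the eigenvalues in a half-plane appear in \cite{dlv,prt}. As far as we
know, the function $u$ and this use of the maximum principle are new. Apart from
linear algebra and the continuity of eigenvalues, we need only the residue
theorem and the mean value property of holomorphic functions.

In Section \ref{c2e} we locate the eigenvalues of $z^{-k/m}(A+zB)$, and in
Section \ref{e2s} we check that $u$ is subharmonic. Theorem \ref{main} is deduced
in Section \ref{proof}. Section \ref{conclude} compares the argument with its
predecessors and adds a remark on strict positivity. The appendix recalls how to
return to the partition function.

\section{From coefficients to eigenvalues}\label{c2e}

The $c_j$ are real since $p$ is real on $\R$. They depend continuously on $A$ and
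$B$, so we assume from now on that $A$ and $B$ are positive \emph{definite}. A
product of two positive semidefinite matrices has nonnegative trace. This takes
care of $c_0=\tr(A^m)$ and, for $m\ge1$, of $c_1=m\tr(A^{m-1}B)$. We therefore
fix an integer $k$ with $0<k<m$ and aim to show that $c_{k+1}\ge0$.

Let $\HH:=\{z\in\CC\mid\im z>0\}$ and $\al:=k/m\in(0,1)$. For
$z=re^{i\theta}\in\HH$ with $r>0$ and $0<\theta<\pi$, set
$z^{-\al}:=r^{-\al}e^{-i\al\theta}$ and
$$M(z):=z^{-\al}(A+zB).$$
The matrix $M(z)$ depends holomorphically on $z\in\HH$. Denote its eigenvalues,
repeated according to algebraic multiplicity and listed in any order, by
$\mu_1(z),\dots,\mu_n(z)$. Then
\begin{equation}\label{powersum}
\sum_{\ell=1}^n\mu_\ell(z)^m=z^{-k}p(z)=\sum_{j=0}^mc_jz^{j-k}.
\end{equation}

\begin{lemma}\label{location}
There are constants $r_0,r_1>0$ such that the following hold for every $z\in\HH$
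and every eigenvalue $\mu$ of $M(z)$.
\begin{enumerate}[\rm(a)]
\item $\mu\notin\R_{\le0}$.
\item If $|z|<r_0$, then $\im\mu<0$. If $|z|>r_1$, then $\im\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=re^{i\theta}$ as above and let $v$ be a unit eigenvector for $\mu$. Then
$$\mu=v^*M(z)v=z^{-\al}(a+zb),\qquad\text{where }a:=v^*Av>0,\quad b:=v^*Bv>0.$$

(a) Since $a+zb\in\HH$, the number $\mu$ is nonzero and has an argument in
$(-\al\theta,\pi-\al\theta)\subseteq(-\pi,\pi)$.

(b) We have
$$\frac{r^\al}{\theta}\,\im\mu
=r\,b\,\frac{\sin((1-\al)\theta)}{\theta}-a\,\frac{\sin(\al\theta)}{\theta}.$$
As $0<\al<1$, both fractions on the right extend to continuous positive functions
of $\theta\in[0,\pi]$. The numbers $a$ and $b$ lie between the extreme
eigenvalues of $A$ and $B$, respectively. So these four quantities are bounded
above and below by positive constants independent of $z$ and $v$. Hence the right
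hand side is negative for small $r$ and positive for large $r$, uniformly in
$\theta$ and $v$.
\end{proof}

\begin{example}\label{runex}
Take $n=1$, $A=B=1$ and $(m,k)=(2,1)$. The only eigenvalue is
$\mu=z^{-1/2}+z^{1/2}$, and $\im\mu=(r^{1/2}-r^{-1/2})\sin(\theta/2)$. As $r$
increases through $1$, this eigenvalue enters $\HH$ at the positive number
$2\cos(\theta/2)$.
\end{example}

\section{From eigenvalues to subharmonic functions}\label{e2s}

\begin{definition}
A continuous function $h:\HH\to\R$ is \emph{subharmonic} if, for each
$z_0\in\HH$, the value $h(z_0)$ is at most the mean of $h$ over every
sufficiently small circle centered at $z_0$.
\end{definition}

For the imaginary part of a holomorphic function, the value and the mean are
equal. Subtracting such an imaginary part therefore preserves subharmonicity. We
use the classical maximum principle (see e.g.~\cite[Chapter 2]{ran}) in the
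following form.

\begin{lemma}[Maximum principle]\label{max}
Let $h:\HH\to\R$ be subharmonic, and suppose that $h(z)\to0$ whenever $z$ tends
to a point of $\R\cup\{\infty\}$. Then $h\le0$.
\end{lemma}

\begin{proof}
Otherwise $h$ has a positive maximum, and the points where it is attained form a
nonempty compact subset of $\HH$. By the mean value inequality this set is also
open, which is impossible.
\end{proof}

Now define $\ph:\CC\to\R$ and $u:\HH\to\R$ by
$$\ph(\mu):=\begin{cases}\im(\mu^m)&\text{if }\mu\in\HH,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad u(z):=\sum_{\ell=1}^n\ph(\mu_\ell(z)).$$
By Lemma \ref{location}(a), an eigenvalue can enter $\HH$ only across the
\emph{positive} real axis, so its contribution to $u$ is positive just after it
has entered. This is the reason for the next proposition.

\begin{proposition}\label{sub}
The function $u$ is subharmonic.
\end{proposition}

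\begin{proof}
The function $\ph$ is continuous because $\im(\mu^m)=0$ for real $\mu$. By the
continuity of eigenvalues, $u$ is continuous as well. Note that $\ph\ge0$ on the
open set
$$U:=\{\mu\in\CC\mid\im\mu<0\}\cup
\{\mu\in\CC\setminus\{0\}\mid-\pi/m<\arg\mu<\pi/m\}.$$

Fix $z_0\in\HH$. By Lemma \ref{location}(a), all eigenvalues of $M(z_0)$ outside
$\HH$ lie in $U$. Choose pairwise disjoint closed discs centered at the distinct
eigenvalues of $M(z_0)$, so small that the discs with center in $\HH$ are
contained in $\HH$ and the others are contained in $U$. Let $D$ be the (possibly
empty) union of the discs with center in $\HH$.

For $z$ near $z_0$, every eigenvalue of $M(z)$ lies in the interior of one of the
chosen discs. By the residue theorem,
$$g(z):=\sum_{\ell:\,\mu_\ell(z)\in D}\mu_\ell(z)^m
=\frac1{2\pi i}\int_{\partial D}\zeta^m\tr\left((\zeta I-M(z))^{-1}\right)d\zeta,$$
so $g$ is holomorphic near $z_0$. The difference $u(z)-\im g(z)$ is the sum of
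$\ph$ over the eigenvalues outside $D$. It is nonnegative because these
eigenvalues lie in $U$, and it is zero at $z=z_0$ because then none of them lies
in $\HH$. For all small $\rho>0$ we conclude that
\[
u(z_0)=\im g(z_0)
=\frac1{2\pi}\int_0^{2\pi}\im g(z_0+\rho e^{is})\,ds
\le\frac1{2\pi}\int_0^{2\pi}u(z_0+\rho e^{is})\,ds.\qedhere
\]
\end{proof}

\noindent
{\bf Example \ref{runex} continued.} Here $\mu^2=z^{-1}+2+z$ and
$u(z)=\max\{0,\im(z+z^{-1})\}$. The function
$u(z)-\im z=\max\{-\im z,\im(z^{-1})\}$ is negative on $\HH$ and tends to $0$ at
every point of $\R\cup\{\infty\}$. We now make the same comparison in general.

\section{Proof of Theorem {\rm\ref{main}}}\label{proof}

By Section \ref{c2e}, it remains to show that $c_{k+1}\ge0$. Let
$$q(z):=c_{k+1}z+c_{k+2}z^2+\dots+c_mz^{m-k}\in\R[z]$$
be the part of \eqref{powersum} with positive exponents. By Proposition
\ref{sub}, the function $h:=u-\im q$ is subharmonic on $\HH$.

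\smallskip
{\it Claim.} $h(z)\to0$ as $z\in\HH$ tends to any $x\in\R\cup\{\infty\}$.

{\it Proof of claim.} Let $x=0$. By Lemma \ref{location}(b), we have $u(z)=0$ for
$|z|<r_0$. Since $q(0)=0$, it follows that $h(z)\to0$.

Let $x\in\R\setminus\{0\}$. The numbers $\mu_\ell(z)^m$ are the numbers
$z^{-k}\la^m$, where $\la$ runs through the eigenvalues of $A+zB$. These
eigenvalues approach those of the hermitian matrix $A+xB$, which are real. Hence
$|u(z)|\le\sum_\ell|\im(\mu_\ell(z)^m)|\to0$. Also $\im q(z)\to\im q(x)=0$.

Let $x=\infty$. For $|z|>r_1$, all eigenvalues of $M(z)$ lie in $\HH$ by Lemma
\ref{location}(b). Then $u(z)$ is the imaginary part of \eqref{powersum}, and
$$h(z)=\im\left(c_k+c_{k-1}z^{-1}+\dots+c_0z^{-k}\right)\to\im c_k=0.$$
This proves the claim.

\smallskip
Lemma \ref{max} now gives $u\le\im q$ on $\HH$. For $0<\ep<r_0$ we obtain
$$0=u(i\ep)\le\im q(i\ep)=c_{k+1}\ep+O(\ep^2).$$
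Dividing by $\ep$ and letting $\ep\to0$ yields $c_{k+1}\ge0$.\qed

\section{Concluding remarks}\label{conclude}

\subsection{Relation to earlier proofs}

The closest relative of our argument is Stahl's proof in the form given by
Eremenko \cite{ere}. There one expands the eigenvalues $\la$ of $A-\zeta B$ at
infinity and continues them along the real line by Rellich's theorem. One then
writes down a candidate for the representing measure and verifies its Laplace
transform. To see that its density at a point $s$ is nonnegative, one passes to
the Riemann surface of $\la$ and moves the contour of integration to the boundary
of the region where $\im(\la+s\zeta)$ and $\im\zeta$ have the same sign. This
requires an analysis of the boundary curves of that region.

Our condition $\im(z^{-k/m}\la)>0$ on the eigenvalues $\la$ of $A+zB$ is a
multiplicative analogue of Stahl's condition. However, we have no formula to
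verify, and the maximum principle makes it unnecessary to know anything about the
curves on which this imaginary part vanishes. We never follow an individual
eigenvalue, so multiple eigenvalues and branch points need no separate treatment.

Hein\"avaara \cite{hei} finds his measure by computing the Fourier transform of a
tempered distribution on $\R^2$. Dinh, Le and Vuong \cite[Lemma 3.2]{dlv} apply
the Herglotz representation theorem to the sum of the eigenvalues of
$S(zI-T)^{-1}$ in the lower half-plane, for hermitian $S$ and $T$. They determine
the atoms and the density of the resulting measure, exclude a singular continuous
part, and integrate over a second parameter. The same sum is the starting point
of \cite{prt}. In these two papers no eigenvalue crosses the real axis, and the
sum is holomorphic. In our setting the eigenvalues do cross, and the crossings
produce the inequality. That spectral quantities of holomorphic families are
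often subharmonic is a classical theme, going back to Vesentini's theorem on the
spectral radius \cite{ves}; see also \cite[Chapter 6]{ran}.

The longer proofs give information that ours does not. The papers
\cite{sta,ere,hei,dlv} describe their measures explicitly. The result of
\cite{prt} holds in all finite von Neumann algebras, which answers the question
on II$_1$ factors raised in \cite[Section 6.2]{ks}.

\subsection{Strict positivity}

For positive definite $A$ and $B$, the proof shows that all $c_j$ are positive.
This is clear for $c_0$ and $c_1$. For $0<k<m$, the polynomial $q$ is nonzero
because $c_m=\tr(B^m)>0$. Let $c_{k+d}z^d$ be its nonzero term of lowest degree.
Since $\im q(z)\ge u(z)=0$ for all $z\in\HH$ with $|z|<r_0$, we get
$c_{k+d}\sin(d\theta)\ge0$ for all $\theta\in(0,\pi)$. This forces $d=1$ and
$c_{k+1}>0$.

\appendix

\section{Back to the partition function}

For completeness, we recall the argument of Lieb and Seiringer \cite{ls} that
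leads from Theorem \ref{main} to the original conjecture. Let $A$ be hermitian,
let $B$ be positive semidefinite, and put $f(t):=\tr(e^{A-tB})$. Given $t\in\R$,
choose $\gamma\in\R$ such that $C:=A-tB+\gamma I$ is positive semidefinite. Then
$$f(t-s)=e^{-\gamma}\sum_{m=0}^\infty\frac{\tr((C+sB)^m)}{m!},$$
locally uniformly in $s\in\CC$. By Theorem \ref{main}, the Taylor coefficients of
the right hand side at $s=0$ are nonnegative. In other words,
$(-1)^jf^{(j)}(t)\ge0$ for all $j\in\N_0$. Bernstein's theorem
\cite[Chapter IV]{wid} states that a smooth function satisfying these
inequalities on $\R_{\ge0}$ is the Laplace transform of a finite positive measure
on $\R_{\ge0}$.

\end{document}
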